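\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{{\bf Iterated and randomized rounding via decaying weights}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bansal showed that an iterated rounding algorithm that always leaves a $\delta$ fraction of the dimensions free can be randomized so that it keeps its guarantees, preserves marginals, and satisfies Bernstein's inequality up to a factor $20/\delta$ in the exponent. We give a short, self-contained proof that needs neither semidefinite programming nor a Freedman-type inequality. Each variable carries a weight, which is a decaying sum of its own squared steps, and each step is a random signed sum of a basis that is orthonormal for these weights. The factor becomes $18/\delta$, and the expected number of steps on $n$ variables is at most $9n$.
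\end{abstract}

\section{Introduction}
Many approximation algorithms solve a linear relaxation and then convert its solution $x\in[0,1]^n$ into a point $X\in\{0,1\}^n$. The two standard ways of doing so have complementary strengths.

{\bf Randomized Rounding.} Setting each $X_i$ to $1$ independently with probability $x_i$ keeps every linear function close to its fractional value with high probability \cite{RT87}. In general, however, it gives no guarantee that holds with certainty.

{\bf Iterated Rounding.} Here the point moves repeatedly in the null space of a matrix $W^{(k)}$ of protected constraints, whose rank is less than the number $n_k$ of variables that are still fractional. This gives strong deterministic guarantees \cite{BF81,LRS11}, but says nothing about the linear functions that were not protected.

Bansal \cite{Ban} proved that both kinds of guarantee can be had at once if the iterated rounding algorithm has {\em slack} $\delta>0$, meaning that the rank of $W^{(k)}$ is always at most $(1-\delta)n_k$. He applied this to column-sparse linear programs, scheduling on unrelated machines and degree-bounded spanning trees. The purpose of this paper is to give a simpler proof of his theorem.

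\subsection{Our Results}
Concentration is measured against Bernstein's inequality for independent rounding, which is the case $\beta=1$ of the following definition.

\begin{definition}[$\beta$-concentration \cite{Ban}]
A random vector $X\in\{0,1\}^n$ with mean $x$ is $\beta$-concentrated if, for all nonzero $a\in\R^n$ and all $t>0$,
\begin{equation}\label{eq:conc}
\Pr[a\cdot X-a\cdot x\ge t]\le\exp\left(-\frac{t^2/\beta}{2(v+Mt/3)}\right),
\end{equation}
where $v=\sum_i a_i^2x_i(1-x_i)$ and $M=\max_i|a_i|$.
\end{definition}

{\bf Main result.} We prove the main theorem of \cite{Ban}, with $18$ in place of $20$ and with a linear number of iterations.

\begin{theorem}\label{thm:main}
Let $A$ be an iterated rounding algorithm with slack $\delta>0$. There is a polynomial time randomized algorithm that, on input $x\in[0,1]^n$, outputs $X\in\{0,1\}^n$ with the following properties.
\begin{itemize}
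\item Every guarantee of $A$ holds for $X$ with probability $1$.
\item $\E[X]=x$, and $X$ is $\beta$-concentrated with $\beta=18/\delta$.
\end{itemize}
The expected number of iterations is at most $9n$. Each iteration asks $A$ for its constraints and orthonormalizes a basis of their null space.
\end{theorem}

As in \cite{Ban}, the running time is a random variable and arithmetic on real numbers, including square roots, is exact. The order $1/\delta$ is optimal \cite{Ban}. The whole proof is in Sections \ref{s:alg} and \ref{s:analysis}.

\subsection{Comparison with Previous Approaches}
Dependent rounding schemes such as randomized pipage and swap rounding \cite{GKPS06,CVZ10} derive concentration from negative correlation, and rely on the structure of assignment or matroid polytopes. Among discrepancy algorithms, the potential function methods of \cite{LRR17,PV} need the list of linear functions in advance. Theorem \ref{thm:main} asks for a single distribution that works for all linear functions, under arbitrary adaptive constraints.

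{\bf The original proof.} The argument in \cite{Ban} (we quote details from the arXiv version) has two parts. First, a theorem of Bansal and Garg \cite{BG17}, proved by semidefinite duality, provides a covariance matrix $U$ of large trace, supported on the null space, with $U\preceq O(1/\delta)\,\mathrm{diag}(U)$. Second, the walk takes tiny steps with this covariance, solving a semidefinite program for each, and a Freedman-type inequality is applied after estimating the second moments of the increments of a quadratic potential. The basic bound on the number of steps is $O(n^4)$ for fixed $\delta$.

{\bf Our approach.} We use neither part. Our steps need not satisfy $U\preceq O(1/\delta)\,\mathrm{diag}(U)$, so no such matrix has to be found. The increments of our potential are affine in the step, so no second-order terms have to be estimated and the steps need not be small.

{\bf Borrowed ideas.} From \cite{Ban} we keep the term $x_i(1-x_i)$ in the potential, and the symmetric shortening of steps at the boundary together with the count of shortened steps. Walking along an orthonormal basis of the allowed subspace goes back to Lovett and Meka \cite{LM12}; Bansal and Nagarajan \cite{BN16} do so with random signs in rescaled coordinates. A reserve that is spent to pay for the movement of a walk appears in Kathuria's work on matrix discrepancy \cite{Kat1,Kat3}. Our weight update resembles the rescaling iterations for radial isotropic position \cite{Tyl87,For02}, although we never need it to converge, and also adaptive Metropolis sampling \cite{HST01}. To our knowledge, the rule for the weights and its analysis are new in this setting.

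\subsection{Overview of Techniques}
Give variable $i$ a weight $w_i>0$, and let the step $y$ be a random unit vector of the null space for the norm $(\sum_i y_i^2/w_i)^{1/2}$. The null space has dimension at least $\delta n_k$, so the variance of $a\cdot y$ is at most $\sum_i a_i^2w_i/(\delta n_k)$. We may thus think of each step as charging $w_i/(\delta n_k)$ to variable $i$, and we would like the total charge to be $O(x_i(1-x_i)/\delta)$. With fixed weights this fails, because a variable can remain fractional for a long time while hardly moving.

So we make each variable pay its charge out of its weight, and let it earn weight only by moving:
\[ w_i\ \leftarrow\ \Big(1-\frac{1}{3n_k}\Big)w_i+y_i^2 . \]
The squared steps of variable $i$ add up to $x_i(1-x_i)$ in expectation, so the total charge now has the right size. The remaining danger is that the weights die out and the walk stalls. But the decay costs the {\em product} of the weights at most a factor $2/3$, while a unit step doubles it. Hence the product grows geometrically. As no weight can more than triple in expectation, the walk must stop after $O(n)$ steps.

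\section{Technical Preliminaries}
\subsection{Standard inequalities}
Besides the inequalities of Markov and Jensen and elementary facts about martingales, we use $\cosh z\le e^{z^2/2}$ and Bessel's inequality, which says that $\sum_j\langle c,u_j\rangle^2\le\langle c,c\rangle$ for orthonormal vectors $u_j$.

\subsection{The iterated rounding model}\label{s:model}
We use the model of \cite{Ban}. Let $x^{(k)}\in[0,1]^n$ be the point at the start of iteration $k$, with $x^{(0)}=x$. Let $I_k=\{i:0<x_i^{(k)}<1\}$ be the set of {\em alive} variables and $n_k=|I_k|$. The other variables are {\em frozen}. While $n_k>0$, the algorithm $A$ names a matrix $W^{(k)}$, in polynomial time and possibly depending on the whole history. The point may then move by any nonzero vector of
\[ V_k=\{y\in\R^n:\ W^{(k)}y=0,\ \ y_i=0\text{ for all }i\notin I_k\} \]
that keeps it in the cube. A {\em guarantee} of $A$ is a property of the final point of every such run that terminates. Slack $\delta$ implies
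\[ d_k:=\dim V_k\ \ge\ \delta n_k>0, \]
and this is all that we use about $A$. Variables that are integral in $x$ play no role, so we discard them and assume that $x\in(0,1)^n$.

\section{Rounding Algorithm}\label{s:alg}
{\bf Algorithm.} Start from $x^{(0)}=x$ and the weights $w_i^{(0)}=x_i(1-x_i)/2$. Run the following for $k=0,1,\ldots$ until no variable is alive, and output the final point $X$.

\medskip\noindent{\bf Iteration $k$.}
\begin{enumerate}
\item Find a basis $u_1,\ldots,u_{d_k}$ of $V_k$ that is orthonormal for $\langle u,u'\rangle=\sum_i u_iu'_i/w_i^{(k)}$. Draw independent uniform signs $r_j\in\{-1,1\}$ and let
\[ g=\frac{1}{\sqrt{d_k}}\sum_{j=1}^{d_k}r_ju_j . \]
\item Take the largest $\gamma_k\le1$ with $x^{(k)}\pm\gamma_kg\in[0,1]^n$ for both signs. Put $y^{(k)}=\gamma_kg$ and $x^{(k+1)}=x^{(k)}+y^{(k)}$.
\item For $i\in I_k$ put
\[ w_i^{(k+1)}=\Big(1-\frac1{3n_k}\Big)w_i^{(k)}+\big(y_i^{(k)}\big)^2 , \]
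and leave the other weights unchanged.
\end{enumerate}
The weights stay positive, so the inner product is well defined. Also $\gamma_k>0$, since $g$ is supported on alive variables. As $\langle g,g\rangle=1$, we have
\begin{equation}\label{eq:norm}
\sum_{i\in I_k}\big(y_i^{(k)}\big)^2/w_i^{(k)}=\gamma_k^2 .
\end{equation}

\section{Algorithm Analysis}\label{s:analysis}
Let $T$ be the number of iterations, and keep $x^{(k)}$ and $w^{(k)}$ constant from time $T$ on. We write $\E_k$ for expectation given everything before the signs of iteration $k$ are drawn. Statements about iteration $k$ refer to $k<T$.

Negating all the signs negates $g$ and does not change $\gamma_k$. So $y^{(k)}$ is symmetric given the past, and in particular $\E_k[y^{(k)}]=0$.

The analysis follows the {\em budget} $q_i^{(k)}=x_i^{(k)}(1-x_i^{(k)})+w_i^{(k)}$ of each variable. The budget of a frozen variable does not change. For $i\in I_k$, the square of the step is subtracted from the first term and added to the second, which leaves
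\begin{equation}\label{eq:budget}
q_i^{(k+1)}-q_i^{(k)}=\big(1-2x_i^{(k)}\big)y_i^{(k)}-\frac{w_i^{(k)}}{3n_k}.
\end{equation}

\begin{lemma}\label{lem:time}
$\E[T]\le 9n$.
\end{lemma}
\begin{proof}
Call iteration $k$ {\em short} if $\gamma_k<1$, and let $S$ be the number of short iterations. If the signs $r$ make an iteration short, then so do the signs $-r$, and by the maximality of $\gamma_k$ at least one of these two choices freezes a variable. So an iteration is at most twice as likely to be short as to freeze a variable. At most $n$ iterations freeze a variable, and hence $\E[S]\le2n$.

Let $P_k=\prod_{i=1}^n w_i^{(k)}/w_i^{(0)}$. Using $1-\rho+z\ge(1-\rho)(1+z)$ for $\rho,z\ge0$, and then \eqref{eq:norm},
\[
\frac{P_{k+1}}{P_k}\ \ge\ \Big(1-\frac1{3n_k}\Big)^{n_k}\prod_{i\in I_k}\Big(1+\frac{(y_i^{(k)})^2}{w_i^{(k)}}\Big)\ \ge\ \frac23\,(1+\gamma_k^2).
\]
This is at least $2/3$ in a short iteration and equals $4/3$ in any other. Therefore $P_k\ge(4/3)^{\min(k,T)}\,2^{-S}$ for all $k$.

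On the other hand, \eqref{eq:budget} shows that each budget is a supermartingale, so $\E[w_i^{(k)}]\le\E[q_i^{(k)}]\le q_i^{(0)}=3w_i^{(0)}$. By Jensen's inequality, $\E[\ln P_k]\le n\ln3$. The two bounds on $P_k$ give
\[ \E[\min(k,T)]\,\ln(4/3)\ \le\ n\ln3+2n\ln2\ =\ n\ln12 . \]
Let $k\to\infty$ and note that $12<(4/3)^9$.
\end{proof}

Each iteration needs only Gaussian elimination and Gram--Schmidt, so the expected running time is polynomial, and the walk stops with probability $1$. Every step is a nonzero vector of $V_k$ that stays in the cube. The walk is thus a run of $A$, and $X$ has all the guarantees of $A$. Since $x^{(k)}$ is a bounded martingale, $\E[X]=x$. Only concentration is left.

\subsection{Decaying weights imply concentration}
We first bound the exponential moments of a single step.

\begin{lemma}\label{lem:step}
For every $c\in\R^n$ determined by the past,
\[ \E_k\big[e^{c\cdot y^{(k)}}\big]\le\exp\Big(\frac{1}{2\delta n_k}\sum_{i\in I_k}c_i^2w_i^{(k)}\Big). \]
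\end{lemma}
\begin{proof}
As $y^{(k)}=\gamma_kg$ and $g$ are both symmetric, and $0<\gamma_k\le1$,
\[
\E_k\big[e^{c\cdot y^{(k)}}\big]=\E_k[\cosh(\gamma_k\,c\cdot g)]\le\E_k[\cosh(c\cdot g)]=\E_k[e^{c\cdot g}]=\prod_j\cosh\Big(\frac{c\cdot u_j}{\sqrt{d_k}}\Big).
\]
The product is at most $\exp\big(\sum_j(c\cdot u_j)^2/(2d_k)\big)$, and $d_k\ge\delta n_k$. Finally, $c\cdot u_j=\langle\tilde c,u_j\rangle$, where $\tilde c_i=c_iw_i^{(k)}$ for $i\in I_k$ and $\tilde c_i=0$ otherwise. So Bessel's inequality gives $\sum_j(c\cdot u_j)^2\le\langle\tilde c,\tilde c\rangle=\sum_{i\in I_k}c_i^2w_i^{(k)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to prove \eqref{eq:conc}. Given $a$ and $t$, set
\[ \theta=\frac\delta6,\qquad\lambda=\frac{t}{3v+Mt},\qquad b=\lambda a, \]
so that $|b_i|\le1$ for all $i$. Consider the potential
\[ Z_k=\sum_i\big(b_ix_i^{(k)}+b_i^2q_i^{(k)}\big). \]
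By \eqref{eq:budget},
\[
Z_{k+1}-Z_k=c\cdot y^{(k)}-\frac1{3n_k}\sum_{i\in I_k}b_i^2w_i^{(k)},\qquad\text{where } c_i=b_i+b_i^2\big(1-2x_i^{(k)}\big).
\]
Since $|c_i|\le2|b_i|$, Lemma \ref{lem:step} applied to $\theta c$ yields
\[
\E_k\big[e^{\theta(Z_{k+1}-Z_k)}\big]\le\exp\bigg(\Big(\frac{2\theta^2}{\delta}-\frac\theta3\Big)\frac1{n_k}\sum_{i\in I_k}b_i^2w_i^{(k)}\bigg)=1 .
\]
Thus $e^{\theta Z_k}$ is a nonnegative supermartingale, and $\E[e^{\theta Z_T}]\le e^{\theta Z_0}$ by Fatou's lemma.

Budgets are nonnegative, so $Z_T\ge\lambda\,a\cdot X$, while $Z_0=\lambda\,a\cdot x+\frac32\lambda^2v$. Markov's inequality and $3\lambda v\le t$ now give
\[
\Pr[a\cdot X-a\cdot x\ge t]\le\exp\Big(-\theta\lambda t+\frac32\theta\lambda^2v\Big)\le\exp\Big(-\frac{\theta\lambda t}{2}\Big)=\exp\Big(-\frac{\delta t^2/18}{2(v+Mt/3)}\Big).\qedhere
\]
\end{proof}

\section{Concluding Remarks}
In matroid applications the walk must also stay in a polytope $Q\subseteq[0,1]^n$, and every vector of $V_k$ preserves the constraints of $Q$ that are tight at $x^{(k)}$. To handle this, replace the cube by $Q$ in Step 2, so that $\gamma_k$ is found by a line search in $Q$. It is still positive and unchanged by negating the signs. In a short iteration, one of $r$ and $-r$ now lowers the dimension of the smallest face of $Q$ containing the point. This dimension never rises, so again $\E[S]\le2n$, and the rest of the proof is the same.

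A remark in \cite{Ban} mentions a Bennett-type variant of the theorem, which is stronger far above the mean and is the source of bounds of the form $\log n/\log\log n$. Appendix \ref{a:large} proves a bound of this kind for our algorithm, for nonnegative coefficients. We have not tried to optimize the constants, and we have not analyzed the algorithm in finite precision.

{\small
\begin{thebibliography}{99}
\bibitem{Ban} N.~Bansal. On a generalization of iterated and randomized rounding. {\em Theory of Computing}, 20(6):1--23, 2024. Earlier versions in STOC 2019 and arXiv:1811.01597.
\bibitem{BG17} N.~Bansal and S.~Garg. Algorithmic discrepancy beyond partial coloring. In {\em STOC}, 2017. arXiv:1611.01805.
\bibitem{BN16} N.~Bansal and V.~Nagarajan. Approximation-friendly discrepancy rounding. In {\em IPCO}, 2016. arXiv:1512.02254.
\bibitem{BF81} J.~Beck and T.~Fiala. ``Integer-making'' theorems. {\em Discrete Applied Mathematics}, 3(1):1--8, 1981.
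\bibitem{CVZ10} C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. In {\em FOCS}, 2010.
\bibitem{For02} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. {\em Journal of Computer and System Sciences}, 65(4):612--625, 2002.
\bibitem{GKPS06} R.~Gandhi, S.~Khuller, S.~Parthasarathy, and A.~Srinivasan. Dependent rounding and its applications to approximation algorithms. {\em Journal of the ACM}, 53(3):324--360, 2006.
\bibitem{HST01} H.~Haario, E.~Saksman, and J.~Tamminen. An adaptive Metropolis algorithm. {\em Bernoulli}, 7(2):223--242, 2001.
\bibitem{Kat1} T.~Kathuria. A walk from free probability to matrix discrepancy I: Matrix Spencer. arXiv:2609.18914, 2026.
\bibitem{Kat3} T.~Kathuria. A walk from free probability to matrix discrepancy III: Higher rank Kadison--Singer and spectrally thin trees. arXiv:2609.21279, 2026.
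\bibitem{LRS11} L.~C. Lau, R.~Ravi, and M.~Singh. {\em Iterative Methods in Combinatorial Optimization}. Cambridge University Press, 2011.
\bibitem{LRR17} A.~Levy, H.~Ramadas, and T.~Rothvoss. Deterministic discrepancy minimization via the multiplicative weight update method. In {\em IPCO}, 2017. arXiv:1611.08752.
\bibitem{LM12} S.~Lovett and R.~Meka. Constructive discrepancy minimization by walking on the edges. In {\em FOCS}, 2012. arXiv:1203.5747.
\bibitem{PV} L.~Pesenti and A.~Vladu. Discrepancy minimization via regularization. In {\em SODA}, 2023. arXiv:2211.05509.
\bibitem{RT87} P.~Raghavan and C.~D. Thompson. Randomized rounding: a technique for provably good algorithms and algorithmic proofs. {\em Combinatorica}, 7(4):365--374, 1987.
\bibitem{Tyl87} D.~E. Tyler. A distribution-free $M$-estimator of multivariate scatter. {\em Annals of Statistics}, 15(1):234--251, 1987.
\end{thebibliography}
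}

\appendix
\section{Appendix: Deviations far above the mean}\label{a:large}
The following bound is not needed for Theorem \ref{thm:main}. Its proof repeats the cancellation in \eqref{eq:budget} at several scales.

\begin{proposition}
Let $a\in[0,1]^n$ and $\mu=a\cdot x>0$. For all $t\ge16\mu$, the output of the algorithm satisfies
\[ \Pr[a\cdot X\ge t]\le(16\mu/t)^{\delta t/34}. \]
\end{proposition}
\begin{proof}
Let $L=\lfloor\log_4(t/\mu)\rfloor$, and let $s$ range over the $L$ scales $1,1/2,\ldots,2^{1-L}$. With $z_+=\max(z,0)$, define for $\xi\in[0,1]$ and $\omega>0$
\[ h_s(\xi,\omega)=\frac{\big((s-\xi)_+^2-\omega\big)_+}{s^2}\in[0,1],\qquad G(\xi,\omega)=\sum_s\big(1-h_s(\xi,\omega)\big). \]
Then $G\ge0$ and $G(1,\omega)=L$. Also $1-h_s\le(2s\xi+\omega)/s^2$, which gives $G(\xi,\omega)\le4^L\xi$ when $\omega\le\xi/2$. So the potential $Z_k=\sum_i a_iG(x_i^{(k)},w_i^{(k)})$ has $Z_0\le4^L\mu\le t$ and $Z_T\ge L\,a\cdot X$.

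In iteration $k$, the value and weight $(\xi,\omega)$ of an alive variable $i$ become $(\xi+\eta,(1-\rho)\omega+\eta^2)$, where $\eta=y_i^{(k)}$ and $\rho=1/(3n_k)$. By \eqref{eq:norm}, $|\eta|\le\sqrt\omega$. Call $s$ {\em active} if $s-\xi>\sqrt\omega$. For an inactive scale, $h_s$ is $0$ and cannot decrease. For an active scale, $s-\xi-\eta>0$, so the new value of $h_s$ is at least
\[ \frac{(s-\xi-\eta)^2-(1-\rho)\omega-\eta^2}{s^2}=h_s(\xi,\omega)-\frac{2(s-\xi)\eta-\rho\omega}{s^2}. \]
Put $c_i=\sum_{s\text{ active}}2(s-\xi)/s^2$, which is determined by the past. The scales are geometric, so $0\le c_i\le4/s_*$ for the smallest active scale $s_*$, and $c_i=0$ if there is none. In both cases $c_i^2\le16\sum_{s\text{ active}}s^{-2}$, so $G$ rises by at most $c_i\eta-\rho\omega c_i^2/16$. Summing over the variables,
\[ Z_{k+1}-Z_k\le\sum_{i\in I_k}\Big(a_ic_iy_i^{(k)}-\frac{a_ic_i^2w_i^{(k)}}{48n_k}\Big). \]
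Since $a_i^2\le a_i$, Lemma \ref{lem:step} shows that $e^{\theta Z_k}$ is a supermartingale for $\theta=\delta/24$. As before, Fatou's lemma and Markov's inequality give $\Pr[a\cdot X\ge t]\le e^{-\theta(L-1)t}$. To finish, note that $L-1\ge\log_4(t/(16\mu))\ge0$ and $24\ln4<34$.
\end{proof}

\end{document}
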